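\documentclass[12pt]{iopart}

\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{A supercritical series expansion for the pair-creation contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supercritical series expansion is constructed for the one-dimensional pair-creation contact process and, more generally, for creation by clusters of $k\ge2$ particles. The standard perturbative scheme gives infinite coefficients for these models. Finite ones are obtained by stopping the evolution when the last cluster is lost. We prove that the expansion converges for small annihilation rates if the annihilation of particles outside clusters is kept in the unperturbed operator, and that the ordinary power series for the ultimate survival probability is Borel summable. A contour expansion then shows that this probability is analytic throughout the active phase. The supercritical coefficients therefore determine the critical point, which is the first positive singularity of the logarithmic derivative.
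\end{abstract}

\maketitle

\section{Introduction}

Lattice models with an absorbing state are among the simplest systems that undergo a phase transition far from equilibrium \cite{md99}. Very few of them can be solved, and much of our quantitative knowledge comes from simulations and series expansions.

For the contact process, Dickman and Jensen \cite{dj91} expanded the ultimate survival probability $P_\infty$ in powers of the annihilation rate and located the transition by d-log Pad\'e approximants. An analysis of this kind rests on three assumptions. The coefficients must be finite, they must determine $P_\infty$, and no singularity may lie between the origin and the critical point.

For the pair-creation contact process (PCCP) \cite{dt91}, a difficulty arises already with the first assumption. Fiore, Dantas and de Oliveira \cite{fdo07} found that the supercritical scheme has infinite coefficients, as it does whenever creation requires a cluster. They removed the infinities by adding creation by single particles at a rate $\gamma$, but the extrapolation to $\gamma=0$ gave the critical point $0.1398(7)$. Subcritical series \cite{mj06,fo06}, which do not have this problem, gave $0.13396(1)$, in agreement with simulations. They left open the construction of a supercritical series for such models.

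The closest rigorous work is that of Durrett \cite{dur26}, who adapted the block construction of \cite{bg90,bg94} to cluster creation. He showed that the critical process dies out, and obtained exponential estimates and complete convergence in the active phase. These results do not concern expansions or analyticity. In related models, the percolation probability of supercritical oriented percolation was shown to be infinitely differentiable in \cite{dur84}. That of unoriented percolation was shown to be analytic by Georgakopoulos and Panagiotis \cite{gp18}, who used inclusion--exclusion over interfaces. These arguments rely on open paths, which are not available when a birth needs several parents.

In this paper all three assumptions are established, for every cluster size $k\ge2$. We give a terminating recursion for the coefficients and prove that they determine $P_\infty$ for small annihilation rates (theorem \ref{th1} and corollary \ref{cor1}). We then prove that $P_\infty$ is analytic up to the critical point (theorem \ref{th2} and corollary \ref{cor2}). Several classical ideas enter the proofs: equations of Kirkwood--Salsburg type \cite{ruelle}, contours between two phases \cite{ps75}, Toom's balance between errors and erosion \cite{toom80}, and Kesten's comparison of complex and real weights \cite{kesten81}.

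Section 2 defines the model and the operator formalism. Section 3 presents the expansion, whose convergence is proved in section 4. Section 5 states the analyticity theorem, allowing also for single creation and diffusion, and derives the block estimates on which it rests. The proof is completed in section 6, and section 7 contains the conclusions.

\section{Creation by clusters and operator formalism}

Each site $i\in\mathbb{Z}$ is empty ($\eta_i=0$) or occupied ($\eta_i=1$). The configuration $\eta$ changes to $\eta^i$, in which site $i$ is flipped, at the rate
\begin{equation}
w_i(\eta)=\frac12(1-\eta_i)\Big\{\prod_{j=1}^k\eta_{i-j}+\prod_{j=1}^k\eta_{i+j}\Big\}+\alpha\eta_i .
\label{rate}
\end{equation}
The PCCP is the case $k=2$. The process starts from a nonempty configuration $\xi$ with a finite number $|\xi|$ of particles, and $P_\infty$ is the probability that it never reaches the vacuum. Constants may depend on $k$ throughout.

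A \emph{core} is a maximal run of at least $k$ consecutive particles, and the particles outside cores are \emph{loose}. A \emph{gap} is a maximal interval of sites that belong to no core. A configuration is \emph{active} if it has a core, and \emph{inert} otherwise. The end sites of the gaps are empty, and they are the only sites at which creation can occur. An inert configuration therefore stays inert and, for $\alpha>0$, decays to the vacuum.

We use the usual graphical construction. Every site carries independent Poisson processes of \emph{marks}, one for each of the three transitions in (\ref{rate}). A mark is executed if the configuration allows it. The same marks drive all initial configurations and preserve their order.

The critical point $\alpha_c=\sup\{\alpha:P_\infty>0\}$ is finite and is the same for all active $\xi$. We shall use the following known facts.

\begin{proposition}[Durrett \cite{dur26}]
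\label{known}
(a) $P_\infty=0$ at $\alpha=\alpha_c$.
(b) For $\alpha<\alpha_c$, the stationary state $\bar\nu$ reached from the full lattice is not the vacuum.
(c) For $\alpha<\alpha_c$, start from the occupied half-line $(-\infty,0]$ and let $X_t$ be the right end of the rightmost core. Then $X_t/t$ converges almost surely to a constant $v>0$.
\end{proposition}

In the numbering of \cite{dur26}, (a) is Theorem 1.2, (b) is the standard consequence of the comparison with oriented percolation in Theorem 1.1, and (c) is Theorem 1.4 together with Lemma 1.8. The proposition is not needed before section 5.

Let $|\circ\rangle$ and $|\bullet\rangle$ be the two states of a site. The annihilation operator acts by $W_i|\circ\rangle=0$ and $W_i|\bullet\rangle=|\circ\rangle-|\bullet\rangle$. As in the subcritical method \cite{mj06}, we use its eigenvectors
\begin{equation}
|0\rangle=|\circ\rangle,\qquad |1\rangle=|\bullet\rangle-|\circ\rangle ,
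\end{equation}
with eigenvalues $0$ and $-1$. A vector on a set of sites is expanded in products of these, each with finitely many factors $|1\rangle$. Its norm is defined as the sum of the moduli of the coefficients. Thus $|\circ\rangle$ has norm $1$ and $|\bullet\rangle$ has norm $2$. Contracting a site with $\langle\circ|$, $\langle\bullet|$ or $\langle0|=\langle\circ|+\langle\bullet|$ does not increase the norm.

\section{Supercritical series expansion}

We rescale time so that each core fills each of its two neighbouring sites at rate $1$. The annihilation rate becomes $\mu=2\alpha$.

The infinities found in \cite{fdo07} arise because every inert configuration is stationary under creation alone. The fate of an inert configuration is known, however, so there is no need to follow it. We expand instead the probability $h$ of ever becoming inert.

It is useful to give the two kinds of particle different annihilation rates: $\mu$ for particles in cores and $\sigma$ for loose particles. Only the first is treated as a perturbation. We write
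\begin{equation}
h(\xi;\mu,\sigma)=\sum_{n\ge0}\mu^nh_n(\xi;\sigma),\qquad P_\infty=1-h(\xi;\mu,\mu).
\label{series}
\end{equation}
Let $q(\eta)$ be twice the number of cores and $r(\eta)$ the number of loose particles. Conditioning on the first transition gives, for active $\eta$ and $n\ge1$,
\begin{eqnarray}
[q(\eta)+\sigma r(\eta)]\,h_n(\eta)&=&\sum_{i\ {\rm end}}h_n(\eta^i)+\sigma\sum_{i\ {\rm loose}}h_n(\eta^i)\nonumber\\
&&+\sum_{i\ {\rm in\ a\ core}}[h_{n-1}(\eta^i)-h_{n-1}(\eta)].
\label{rec}
\end{eqnarray}
The first sum runs over the $q(\eta)$ ends of the gaps, a gap of one site being counted twice.

Let $d(\eta)$ be the sum of $\lfloor\ell/k\rfloor$ over the lengths $\ell$ of the cores. This is the least number of annihilations that makes $\eta$ inert. The boundary conditions are
\begin{equation}
h_n(\eta)=\delta_{n,0}\quad{\rm if}\ d(\eta)=0,\qquad h_n(\eta)=0\quad{\rm if}\ d(\eta)>n.
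\label{bc}
\end{equation}
The recursion terminates. Indeed, the total length of the cores is at most $(2k-1)d(\eta)$ and increases with each creation, while the removal of a loose particle preserves it and lowers the number of particles. Hence (\ref{rec}) and (\ref{bc}) define $h_n$ as a rational function of $\sigma$ with rational coefficients.

\begin{theorem}
\label{th1}
There is a constant $C$, depending only on $k$, such that for every finite active $\xi$ and some $C_\xi<\infty$,
\begin{equation}
|h_n(\xi;\sigma)|\le C_\xi C^n\qquad{\rm if}\quad|\arg\sigma|\le\frac{3\pi}4\quad{\rm or}\quad|\sigma|\le\frac1{|\xi|+2kn}.
\label{bound}
\end{equation}
For $0\le\mu<1/C$ and $\sigma\ge0$, the series (\ref{series}) converges to the probability of becoming inert.
\end{theorem}

The proof is given in section 4. Setting $\sigma=\mu$ and expanding each $h_n$ gives an ordinary power series,
\begin{equation}
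P_\infty\sim1-\sum_{i\ge1}a_i\mu^i ,
\label{power}
\end{equation}
in which $a_i$ is a rational number determined by $h_1,\dots,h_i$.

\begin{corollary}
\label{cor1}
The series (\ref{power}) is Borel summable to $P_\infty$. That is, $\mathcal{B}(t)=\sum_ia_it^i/i!$ converges near $t=0$ and continues analytically along $t>0$, and for small $\mu>0$
\begin{equation}
P_\infty=1-\int_0^\infty e^{-t}\mathcal{B}(\mu t)\,dt .
\end{equation}
\end{corollary}

\begin{pf}
Let $\mathcal{S}$ be the sector $|\mu|\le1/(2C)$, $|\arg\mu|\le3\pi/4$. Let $g(\mu)=\sum_n\mu^nh_n(\xi;\mu)$, and let $g_N$ be the sum of the terms with $n<N$. By (\ref{bound}), $g$ is analytic inside $\mathcal{S}$ and $|g-g_N|\le2C_\xi(C|\mu|)^N$ there.

Moreover $|g_N|\le2C_\xi$, both on $\mathcal{S}$ and on the disc of radius $\epsilon_N=\min\{1/(2C),1/(|\xi|+2kN)\}$. Its Taylor coefficient of order $i$ is therefore at most $2C_\xi\epsilon_N^{-i}$ in modulus, and it equals $a_i$ for $i<N$. For $|\mu|\le\epsilon_N/2$ we bound the tail of the Taylor series. For $|\mu|>\epsilon_N/2$ we bound $g_N$ and its Taylor polynomial separately. In both cases
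\begin{equation}
\Big|g_N(\mu)-\sum_{i<N}a_i\mu^i\Big|\le6C_\xi\,(2|\mu|/\epsilon_N)^N,\qquad\mu\in\mathcal{S}.
\end{equation}
Since $N^N\le e^NN!$, the remainder of $g$ at order $N$ is at most $K^NN!\,|\mu|^N$ for a constant $K$. Watson's theorem \cite{sokal} states that such a bound, in a sector of opening larger than $\pi$, implies Borel summability.
\end{pf}

As an illustration, take $k=2$ and start from a single pair. We write configurations as strings. At first order, $h_1=1/2$ for a single core of three particles, whatever the loose particles. Equation (\ref{rec}) then gives
\begin{equation}
\fl h_1(11)=\frac32,\qquad h_1(1011)=\frac{5+3\sigma}{2(2+\sigma)},\qquad h_2(11)=\frac{12+7\sigma}{4(2+\sigma)} .
\end{equation}
The second-order values needed for the next step are listed in table \ref{tab}. They yield $h_3(11;0)=35/16$. Since $h_2(11;\sigma)$ has slope $1/8$ at $\sigma=0$, we obtain
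\begin{equation}
P_\infty=1-\frac32\mu-\frac32\mu^2-\frac{37}{16}\mu^3+O(\mu^4).
\end{equation}

\begin{table}[h]
\caption{Values of $h_2(\eta;0)$ for the PCCP, obtained by hand from equation (\ref{rec}).}
\label{tab}
\begin{center}
\begin{tabular}{llllll}
\hline
$\eta$ & $h_2$ & $\eta$ & $h_2$ & $\eta$ & $h_2$\\
\hline
11 & $3/2$ & 1011 & $25/32$ & 11011 & $31/16$\\
111 & $3$ & 10111 & $29/16$ & 110111 & $5/8$\\
1111 & $9/4$ & 101111 & $15/8$ & 1110111 & $1/4$\\
11111 & $1/2$ & 1011111 & $1/2$ & & \\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Convergence of the expansion}

A direct estimate of (\ref{rec}) fails because the perturbation grows with the number of particles. To prove theorem \ref{th1} we follow only a selected set of gaps and sum over everything else.

A \emph{diagram} $G$ consists of a left half-line, a right half-line and $j\ge0$ finite intervals between them. Any two of these $j+2$ intervals are separated by at least $k$ sites. Diagrams that differ by a translation are identified. The intervals have $q_G=2j+2$ ends, and we let $\kappa(G)$ be the number of sites that they leave uncovered. The $k$ sites beyond an end are its \emph{flank}.

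A configuration \emph{fits} $G$ if the intervals of $G$ are among its gaps. Its \emph{content} is then the set $S$ of particles in these intervals. Equivalently, all flanks are occupied, and $S$ has no core and leaves the ends empty. The configuration may have further gaps. Define
\begin{equation}
|\rho_G\rangle=\int_0^\infty dt\,e^{-st}\sum_S{\rm Prob}\{\eta(t)\ \mbox{fits $G$ with content $S$}\}\,|S\rangle .
\end{equation}

Let $\tau$ be the time at which the process becomes inert. Just before $\tau$ there is a single core, of length $\ell\le2k-1$, and the removal of any one of $2k-\ell$ of its particles is fatal. If $G_\ell$ is the diagram with $j=0$ and $\kappa=\ell$, then
\begin{equation}
{\rm E}\,e^{-s\tau}=\mu\sum_{\ell=k}^{2k-1}(2k-\ell)\langle\ |\rho_{G_\ell}\rangle\equiv\mu\,\Lambda(\rho),
\label{laplace}
\end{equation}
where $\langle\ |$ contracts every site with $\langle0|$.

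Only flips in the intervals and their flanks affect the event that a configuration fits $G$ with content $S$. The master equation therefore takes the form
\begin{equation}
(s+q_G-\sigma W)|\rho_G\rangle=|\phi_G\rangle+|(\mathsf{B}\rho)_G\rangle+\mu|(\mathsf{M}\rho)_G\rangle .
\label{hier}
\end{equation}
Here $|\phi_G\rangle$ is the content of $\xi$ if $\xi$ fits $G$, and is zero otherwise. The term $q_G$ is the loss by creation at the ends. The operator $W$ is the sum of the $W_i$ over the intervals, and describes the annihilation of loose particles. We now list the remaining terms, omitting any diagram that violates the separation condition.

The operator $\mathsf{B}$ is the gain by creation. This must occur at a flank site $i$, at a distance $e\le k$ from an end of an interval $J$. Before the creation, the configuration fitted the diagram $G'$ in which $J$ is extended up to $i$. Site $i$ and the end of $J$ were empty, and the $e-1$ sites between them were occupied. Thus $(\mathsf{B}\rho)_G$ is the sum of the corresponding projections of $\rho_{G'}$, over the $q_G$ ends and over $1\le e\le k$.

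The operator $\mathsf{M}$ describes annihilation in cores, and has four parts.
\begin{enumerate}
\item A flank particle is removed. This gives $-\rho_G$ times the number of flank sites, which is at most $kq_G$.
\item A particle is removed at an interior site of $J$. It belonged to a core $I$ of length at most $2k-1$, whose remaining particles become loose. The earlier diagram $G'$ has, in place of $J$, the two intervals that form $J\setminus I$.
\item A particle is removed at an end $i$ of $J$, where $|J|>1$. This leaves a run of $0\le e<k$ loose particles next to $i$. In $G'$ the interval $J$ is shortened by $e+1$ sites. In addition, the flank $X$ beyond $i$ must have been full.
\item The removal creates the gap $J=\{i\}$. Then $G'$ is $G$ without $J$, and $X=[i-k,i+k]$ must have been full.
\end{enumerate}
In the last three cases, the content is multiplied by the vector describing the newly covered sites. The set $X$ is full exactly when no gap meets it. By inclusion--exclusion, this condition is imposed by replacing $\rho_{G'}$ with
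\begin{equation}
\sum_{\mathcal{E}}(-1)^{|\mathcal{E}|}\,\langle0|_{\mathcal{E}}\,|\rho_{G'\cup\mathcal{E}}\rangle .
\label{ie}
\end{equation}
The sum is over families $\mathcal{E}$ of additional intervals that meet $X$, and $\langle0|_{\mathcal{E}}$ sums over their contents. Since $|X|\le2k+1$, such a family has at most two members.

We solve (\ref{hier}) in the Banach space with norm
\begin{equation}
\|\rho\|=\sup_G\frac{\|\rho_G\|}{\omega(G)},\qquad\omega(G)=5^{\kappa(G)}\prod_{J\ {\rm finite}}|J|^{-2}.
\end{equation}
In each term of $\mathsf{B}$ we have $\omega(G')\le5^{-e}\omega(G)$, and the projections do not increase the norm. Hence
\begin{equation}
\|(\mathsf{B}\rho)_G\|\le\frac{q_G}4\,\omega(G)\|\rho\| .
\label{Bb}
\end{equation}

In parts (ii)--(iv) of $\mathsf{M}$, the new sites multiply the norm by at most $4^k$, and $\kappa(G')\le\kappa(G)+2k-1$. It remains to compare the factors $|J|^{-2}$.
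\begin{itemize}
\item In (ii) with $J$ finite, the sum of $(m_1m_2)^{-2}$ over $m_1+m_2=|J|-|I|$ is at most a constant times $|J|^{-2}$.
\item In (ii) with $J$ a half-line, the sum over the length of the new finite interval is $\sum_mm^{-2}<\infty$.
\item In (iii), the factor $|J|^{-2}$ grows by at most $(k+1)^2$. In (iv) it equals $1$.
\item An additional interval of length $m$ in (\ref{ie}) has at most $m+2k$ positions and multiplies $\omega$ by at most $5^{-m}$. This is summable.
\end{itemize}
Each interval of $G$ thus contributes a bounded amount. For a constant $C$,
\begin{equation}
\|(\mathsf{M}\rho)_G\|\le\frac C4\,q_G\,\omega(G)\|\rho\| .
\label{Mb}
\end{equation}

The operator $\mathsf{R}=(s+q_G-\sigma W)^{-1}$ is diagonal. It divides a product vector with $r$ factors $|1\rangle$ by $s+q_G+\sigma r$. This number has modulus at least $q_G/2$ in each of the following cases:
\begin{equation}
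\fl{\rm Re}\,s\ge0,\ \sigma\ge0;\qquad s=0,\ |\arg\sigma|\le3\pi/4;\qquad s=0,\ |\sigma|r\le1 .
\label{cases}
\end{equation}
In the first two cases, (\ref{Bb}) and (\ref{Mb}) give $\|\mathsf{RB}\|\le1/2$ and $\|\mathsf{RM}\|\le C/2$. For $|\mu|<1/C$, equation (\ref{hier}) then has a unique solution of finite norm,
\begin{equation}
\rho=\sum_{n\ge0}\mu^n(\mathsf{GM})^n\mathsf{G}\phi,\qquad\mathsf{G}=(1-\mathsf{RB})^{-1}\mathsf{R},\qquad\|\mathsf{GM}\|\le C.
\label{neumann}
\end{equation}

We must check that this is the solution defined by the process, when $\mu,\sigma\ge0$. Let $\Delta(t)$ be the length of the smallest interval containing all particles. It increases by single steps, at a rate of at most $2$. The true $\rho$ therefore satisfies
\begin{equation}
\|\rho\|\le\int_0^\infty e^{-st}\,{\rm E}\,8^{\Delta(t)}dt\le8^{\Delta(0)}\int_0^\infty e^{(14-s)t}dt ,
\end{equation}
so it coincides with (\ref{neumann}) for $s>14$. With (\ref{neumann}) inserted, both sides of (\ref{laplace}) are analytic for ${\rm Re}\,s>0$ and continuous as $s\downarrow0$. It follows that $h=\sum_{n\ge1}\mu^n\tilde h_n$, where
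\begin{equation}
\tilde h_n=\Lambda\big((\mathsf{GM})^{n-1}\mathsf{G}\phi\big)\Big|_{s=0}.
\label{tilde}
\end{equation}

Each application of $\mathsf{B}$ increases $\kappa$, each application of $\mathsf{M}$ lowers it by at most $2k-1$, and $\Lambda$ sees only $\kappa\le2k-1$. Each diagram also feeds only finitely many others. So (\ref{tilde}) is a finite sum of rational functions of $\sigma$. It vanishes if the cores of $\xi$ have total length greater than $(2k-1)n$.

The bound $|\tilde h_n|\le C_\xi C^n$ in the sector follows from (\ref{neumann}). For the disc, note that $\mathsf{B}$ adds no factors $|1\rangle$ and $\mathsf{M}$ adds at most $2k$. Only vectors with $r\le|\xi|+2kn$ occur in (\ref{tilde}), and the third case of (\ref{cases}) gives the same bound.

Finally, inserting the convergent series into the first-transition equation shows that $\tilde h_n$ satisfies (\ref{rec}), with the value $\delta_{n,0}$ on inert configurations. Creation and the removal of a loose particle do not lower $d$, and removal from a core lowers it by at most one. Since $\tilde h_n$ vanishes when the cores are long, induction along the recursion shows that it vanishes whenever $d>n$. Thus $\tilde h_n=h_n$, and theorem \ref{th1} is proved.

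\section{The active phase with single creation and diffusion}

We return to the time scale of (\ref{rate}). As in \cite{fdo07}, we add to $w_i$ the single-creation term $\frac\gamma2(1-\eta_i)(\eta_{i-1}+\eta_{i+1})$. We also exchange the states of neighbouring sites at a rate $D$ per bond. Both transitions are represented by further Poisson marks. The symbol $\alpha_c$ still denotes the critical point at $\gamma=D=0$.

\begin{theorem}
\label{th2}
Let $0<\alpha_0<\alpha_c$. There is a complex neighbourhood of $(\alpha_0,0,0)$ to which $P_\infty(\alpha,\gamma,D)$ extends holomorphically, for every finite initial configuration.
\end{theorem}

\begin{corollary}
\label{cor2}
Let $\gamma=D=0$ and let $\xi$ be active. The Borel sum of (\ref{power}) continues analytically along $0<\alpha<\alpha_c$ and equals $P_\infty$ there. The first singularity of $\frac{d}{d\alpha}\ln P_\infty$ on the positive axis is $\alpha_c$.
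\end{corollary}

\begin{pf}
The first statement follows from corollary \ref{cor1} and theorem \ref{th2}. Since $P_\infty>0$ below $\alpha_c$, its logarithmic derivative is analytic there. The function $P_\infty$ is a decreasing limit of finite-time survival probabilities, which are continuous in $\alpha$, so it is upper semicontinuous. By proposition \ref{known}(a), $\ln P_\infty\to-\infty$ as $\alpha\uparrow\alpha_c$. Its derivative is therefore unbounded.
\end{pf}

In the rest of this section we derive the estimates needed for theorem \ref{th2}. Fix $\alpha_0$ and put $u=v/2$, with $v$ as in proposition \ref{known}(c). The coupling used in the first lemma is that of \cite[Lemma 1.7]{dur26}.

\begin{lemma}
\label{spread}
Take the rates $(\alpha_0,0,0)$, and let $\delta>0$. For $m$ large, the following holds with probability at least $1-\delta$. The processes started from a run of $m$ particles and from the full lattice coincide, at every time $t$, within distance $ut$ of the centre of the run.
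\end{lemma}

\begin{pf}
Suppose that $\eta\le\eta'$ agree on $(-\infty,X]$, where $X$ is the right end of the rightmost core of $\eta$. This property persists as long as $\eta$ is active. An annihilation cannot increase $X$. A creation at an empty site $i\le X$ has $i\le X-k$, so it reads only sites where the configurations agree. When $X$ increases, it passes only over sites occupied in $\eta$, and hence in $\eta'$. The mirror statement holds as well.

Let $X_t$ be the right end of the cores for the process started from $(-\infty,m]$, and $Y_t$ the left end for the process started from $[1,\infty)$. By proposition \ref{known}(c), for large $m$ the inequalities $X_t\ge m/2+ut+2k$ and $Y_t\le m/2-ut-2k$ hold for all $t$ with probability at least $1-\delta$. While the process started from $[1,m]$ is active, its cores extend exactly from $Y_t$ to $X_t$. A single annihilation can then never make it inert. On $[Y_t,X_t]$ it agrees with the first half-line process, which agrees there with the process started from the full lattice.
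\end{pf}

A run of $m$ particles will be called a \emph{seed}. We divide time into \emph{layers} of duration $T$, and the lattice into \emph{cells} of $L=\lfloor uT/4\rfloor$ sites. The \emph{window} of a cell consists of the cells within distance $R$ of it, where $R$ is an integer chosen below. The \emph{reference state} of a cell is its state at the end of the layer when the layer is started from the full lattice. For a layer started from any given configuration, we call a cell
\begin{itemize}
\item \emph{slow} if no sequence of marks in its window, with increasing times and steps of at most $2k$ sites, leads from the $3k$ outermost sites at either end of the window to within distance $k$ of the cell;
\item \emph{eligible} if it is slow and its reference state contains a seed;
\item \emph{regular} if it is eligible and its final state is the reference state;
\item \emph{void} if it is empty at all times of the layer, including the first and last.
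\end{itemize}
The evolution of a slow cell, from any time in the layer onwards, is determined by the state and the marks in its window. Eligibility therefore depends only on the marks in the window, and regularity only on these marks and the initial state of the window.

Finally, a cell $x$ is \emph{faulty} if at least one of the following occurs:
\begin{itemize}
\item[(F1)] $x$ is not slow;
\item[(F2)] one of the cells $x-1$, $x$, $x+1$ initially contains a seed, but $x$ is not regular;
\item[(F3)] $x$ is slow and its final state is nonempty, but its window has no regular cell.
\end{itemize}
This event depends only on the initial state and the marks within $2R$ cells of $x$.

\begin{lemma}
\label{block}
There is an $R$ with the following property. For every $\delta>0$ one can choose $m$ and $T$ so that a cell is faulty with probability at most $\delta$. This holds for all initial configurations and all nonnegative rates sufficiently close to $(\alpha_0,0,0)$.
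\end{lemma}

\begin{pf}
In a finite region the law of the marks is continuous in total variation. It therefore suffices to consider the rates $(\alpha_0,0,0)$. We choose $m$ large and then $T$ large.

A sequence that violates slowness has at least $j=\lceil RuT/(10k)\rceil$ marks. The expected number of sequences of $j$ marks starting from the outermost sites is at most $6k(cT)^j/j!$, where $c$ depends only on $k$ and $\alpha_0$. We fix $R$ so large that this tends to zero as $T\to\infty$.

By proposition \ref{known}(b) and stationarity, $\bar\nu$ gives positive probability to a core, and hence to a seed. It is ergodic under translations, being a translation-covariant function of the marks, so a seed is present almost surely. The reference state dominates $\bar\nu$. The probability that all cells of a window are eligible therefore tends to one.

For (F2), the actual process lies between the one started from the seed and the one started from the full lattice. Since $2L\le uT$, lemma \ref{spread} shows that the final state of $x$ is the reference state, with probability close to one.

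For (F3), suppose that at some integer time the window contains $k$ consecutive particles. With conditional probability at least $p(m)>0$, a seed meets the window one time unit later. Choose $j_0$ with $(1-p(m))^{j_0}$ small. Outside an event of small probability, there is an integer time $t\le j_0$ at which one of two things happens.

The first is that the window does not contain $k$ consecutive particles. If $x$ is slow, no creation occurs in it afterwards, and it ends empty except with probability $Le^{-\alpha_0(T-j_0)}$.

The second is that a seed meets the window. We apply lemma \ref{spread} at the first such time $t$. The actual process and the reference process both lie between the processes started at time $t$ from the seed and from the full lattice. Since $2L\le u(T-j_0)$, with probability close to one they end in the same state on a cell of the window that meets the seed. This cell is regular if it is eligible.
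\end{pf}

\section{Contour expansion for the extinction probability}

A cluster that dies at time $t$ may cover an area of order $t^2$, whereas the probability of this event is only exponentially small in $t$. To pass to complex rates, we must express extinction through events that depend on the marks near the boundary of the occupied region alone.

Let $(x,n)$ denote cell $x$ in the layer $[(n-1)T,nT]$, and assume that $\xi$ has a particle at the origin. A \emph{history} $H$ of length $N$ specifies, for each $1\le n\le N$:
\begin{itemize}
\item a family $\mathcal{J}_n$ of disjoint, non-adjacent intervals of cells, whose union $\Sigma_n$ has finite complement;
\item a subfamily of \emph{kept} intervals, which includes the infinite ones and has union $K_n$, the other intervals being \emph{discarded};
\item a set of cells of $\Sigma_n$, all but finitely many of them, that are declared void.
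\end{itemize}
Let $Q_n$ be the set of cells within distance $R+1$ of $\Sigma_{n+1}$. We require that $\Sigma_N=\mathbb{Z}$ and that, for $n<N$, every interval of $\mathcal{J}_n$ meets $Q_n$.

A history defines an auxiliary evolution. Set $\zeta_0=\xi$, and run layer $n$ from $\zeta_{n-1}$ with the actual marks. Let $\zeta_n$ be the resulting state on $K_n$ and the reference state on all other cells. Let $E_H$ be the event that
\begin{itemize}
\item[(E1)] in each of these runs, the members of $\mathcal{J}_n$ are maximal intervals of non-regular cells, and the void cells of $\Sigma_n$ are the declared ones;
\item[(E2)] for $1\le n<N$, all cells of $Q_n\setminus K_n$ are eligible;
\item[(E3)] $\zeta_N$ is the vacuum and $\zeta_{N-1}$ is not.
\end{itemize}

\begin{lemma}
\label{identity}
Almost surely, the indicator that the vacuum is first reached during $((N-1)T,NT]$ equals $\sum_H(-1)^{n(H)}{\bf1}_{E_H}$. The sum is over the histories of length $N$, and $n(H)$ is the number of discarded intervals.
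\end{lemma}

\begin{pf}
The conditions on the layers after $n$ involve $\zeta_n$ only through its restriction to $Q_n$. Indeed, regularity of a cell of $\Sigma_{n+1}$, or of a neighbour of $\Sigma_{n+1}$, is decided in its window. When the neighbours are regular they are slow, so their windows determine their evolution. This provides boundary conditions that determine the evolution on $\Sigma_{n+1}$.

We show by downward induction on $n$ that the identity holds if only the layers after $n$ are expanded and $\zeta_n$ is the true state $\eta(nT)$. For $n=N-1$ this is immediate.

Consider one term $\Phi(\eta(nT))$ of such an expansion. Let $\mathcal{I}$ be the family of maximal non-regular intervals of the true layer $n$ that meet $Q_n$. It is finite and contains the infinite intervals. For $\mathcal{K}\subset\mathcal{I}$, let $\zeta^{\mathcal{K}}$ be the true final state on the union $K$ of $\mathcal{K}$ and the reference state elsewhere. Put
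\begin{equation}
\Psi(\mathcal{K})=\Phi(\zeta^{\mathcal{K}})\,{\bf1}\{\mbox{all cells of $Q_n\setminus K$ are eligible}\}.
\end{equation}
The cells of $Q_n$ outside the intervals of $\mathcal{I}$ are regular, so
\begin{equation}
\Phi(\eta(nT))=\Psi(\mathcal{I})=\sum_{\mathcal{J}\subset\mathcal{I}}\ \sum_{\mathcal{K}\subset\mathcal{J}}(-1)^{|\mathcal{J}\setminus\mathcal{K}|}\Psi(\mathcal{K}).
\end{equation}
This is M\"obius inversion, with $\mathcal{K}$ and $\mathcal{J}$ required to contain the infinite intervals. Splitting each term according to its void cells turns the condition $\mathcal{J}\subset\mathcal{I}$ into (E1) for layer $n$. This completes the induction. For almost every realization of the marks, only finitely many terms are nonzero.
\end{pf}

We now associate a contour with $H$. For $1\le n\le N$, call $(x,n)$ \emph{dark} if it is kept and declared void, \emph{free} if $x\notin\Sigma_n$, and \emph{grey} otherwise. At level $n=0$, the cells that meet the smallest interval containing $\xi$ are grey, and we let $a$ be their number. All remaining cells of $\mathbb{Z}^2$ are dark.

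A cell is \emph{deep} if the square of radius $R+1$ around it is entirely dark or entirely free. The \emph{contour} $\Gamma$ is the finite set of cells that are not deep.

\begin{lemma}
\label{contour}
(a) The event $E_H$ depends only on the marks in the windows of the cells of $\Gamma$.
(b) If $E_H$ is nonempty, then $\Gamma$ contains $(0,0)$ and is connected when diagonal steps are allowed.
(c) On $E_H$ we have $|\Gamma|\le C_1(f+a)$. Here $f$ is the number of cells of $\Gamma$ that are faulty in the auxiliary evolution, and $C_1$ depends only on $R$.
\end{lemma}

\begin{pf}
(a) The contour contains the non-void cells of $\Sigma_n$, the neighbours of $\Sigma_n$ in layer $n$, and the cells of $Q_n\setminus K_n$. Suppose inductively that the earlier conditions hold and that $\zeta_{n-1}$ is known on $Q_{n-1}$. The marks in the stated windows decide whether the neighbours of $\Sigma_n$ are regular and, if so, give their evolution.

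With these boundary conditions, evolve the cells of $\Sigma_n$ not declared void while holding the others empty. The declared void cells really are void exactly when they start empty and no mark would place a particle in them. Only marks next to a non-void cell can do so. Void cells are automatically non-regular, and the status of the other cells is read from their windows. This decides (E1) and (E2) for layer $n$ and gives $\zeta_n$ on $Q_n$. It also decides (E3), since $Q_{N-1}=\Sigma_N=\mathbb{Z}$.

(b) Let $\Gamma'$ be a component of $\Gamma$. Its outer boundary $\partial$, formed by the adjacent cells that can be reached from infinity, is connected and separates it from infinity \cite{timar}. The cells of $\partial$ are deep, so they are either all dark or all free.

Suppose that they are free. Some non-free cell lies within distance $R+1$ of $\Gamma'$. From any non-free cell one can reach infinity through non-free cells, by steps of length at most $R+1$. For $1\le n<N$, move along the interval to $Q_n$ and then step to $\Sigma_{n+1}$. The other rows contain no free cell. Such steps cannot cross $\partial$, whose cells are deep. This is a contradiction.

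So the cells of $\partial$ are dark, and $\partial$ encloses a non-dark cell. Take a lowest one, at level $n$, and the maximal horizontal run of non-dark cells containing it. The cells below the run and at its two sides are dark. If $n\ge1$, the run starts empty between two void cells, and is therefore void. Its first cell is next to a kept cell. It is thus either kept, and so dark, or regular, and so not void. Both are impossible.

Hence $n=0$. Then $\partial$ passes below a grey cell of level $0$, at a level of at most $-R-2$, and $\Gamma'$ reaches level $-R-1$. All cells of $\Gamma$ at that level are connected within $\Gamma$ to $(0,0)$. Every component therefore contains $(0,0)$.

(c) For $1\le n\le N$, let $F_n$ be the set of free cells and $U_n=\mathbb{Z}\setminus K_n$. Put $F_0=U_0=\emptyset$. Let $g_n=|U_n|-|F_n|$ be the number of discarded cells, and $c_n$ the number of maximal intervals of $U_n$. The set $U_n^+$ of cells within distance one of $U_n$ has at least $|U_n|+c_n$ elements.

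By (E2), $\zeta_n$ has a seed in every cell of $U_n\cap Q_n$. Each cell of $U_n^+\cap\Sigma_{n+1}$ is therefore faulty in layer $n+1$, by (F2), and it belongs to $\Gamma$. Let $b_{n+1}$ be the number of these cells, and let $e_{n+1}=|F_{n+1}\setminus U_n^+|$. Then
\begin{equation}
|F_{n+1}|=|U_n^+|-b_{n+1}+e_{n+1}\ge|F_n|+g_n+c_n+e_{n+1}-b_{n+1}.
\end{equation}
Since $F_0$ and $F_N$ are empty, summation gives
\begin{equation}
\sum_n(g_n+c_n+e_n)\le f .
\label{toom}
\end{equation}

Call a cell \emph{counted} if it is a faulty cell of $\Gamma$, a discarded cell, an endpoint of an interval of some $U_n$, an element of some $F_{n+1}\setminus U_n^+$, or a grey cell of level $0$. By (\ref{toom}) there are at most $3f+a$ counted cells. It remains to show that every cell of $\Gamma$ lies within a distance, depending only on $R$, of a counted cell.

The square around a cell of $\Gamma$ contains either a grey cell or a dark and a free cell that share a side. Consider first such a pair.
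\begin{itemize}
\item If the two cells are in the same row, the free one is an endpoint of $U_n$.
\item The dark cell cannot be above the free one, which would contain a seed by (E2).
\item If the dark cell is below, either the free one is in $F_{n+1}\setminus U_n^+$ or the dark one is next to an endpoint of $U_n$.
\end{itemize}

A grey cell that is not itself counted is a kept, non-void and non-faulty cell $(x,n)$. It is slow, so $\zeta_{n-1}$ is nonempty on some cell $y$ of its window. If $n=1$, then $(y,0)$ is counted. If $y\in U_{n-1}$, then an endpoint of $U_{n-1}$ lies between $x$ and $y$, because $x\in U_{n-1}$ would make $(x,n)$ faulty.

Otherwise $(y,n-1)$ is kept and has a nonempty final state. Either it is faulty or, by (F3), its window contains a regular cell. That cell belongs to $U_{n-1}$, so an endpoint of $U_{n-1}$ lies within distance $R$ of $y$.
\end{pf}

We can now prove theorem \ref{th2}. A history with nonempty $E_H$ is determined by $\Gamma$ and by the status of each cell of $\Gamma$ (free, kept or discarded, and void or not). Indeed, each component of the complement of $\Gamma$ is entirely dark or entirely free, like the contour cells next to it, and $N$ is the last level with a non-void cell. By lemma \ref{contour}(b), there are at most $C_0^\ell$ such histories with $|\Gamma|=\ell$, where $C_0$ is an absolute constant.

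Given the earlier layers, cells of one layer that are more than $4R$ apart are faulty independently, each with probability at most $\delta$. Among $f$ faulty cells, at least $f/(4R+1)$ lie in columns that are congruent modulo $4R+1$. We sum over the subsets of $\Gamma$ and condition layer by layer. Lemma \ref{contour}(c) then gives
\begin{equation}
{\rm Prob}(E_H)\le2^\ell\,\delta^{(\ell/C_1-a)/(4R+1)}
\label{real}
\end{equation}
for all nonnegative rates close to $(\alpha_0,0,0)$.

Let $z=(\alpha,\gamma,D)$. By lemma \ref{contour}(a), $E_H$ depends on the marks in a space-time volume $\mathcal{V}\le(2R+1)LT\ell$. In this volume, $j$ marks of a type with total rate $z_i$ per site have a weight proportional to $z_i^je^{-z_i\mathcal{V}}$. The probability of $E_H$ is thus an entire function $p_H(z)$, and
\begin{equation}
|p_H(z)|\le\exp\Big\{\mathcal{V}\sum_i(|z_i|-{\rm Re}\,z_i)\Big\}\,p_H(|\alpha|,|\gamma|,|D|).
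\label{complex}
\end{equation}

The constants $R$ and $C_1$ do not depend on $\delta$. Choose $\delta$ so that $2eC_0\,\delta^{1/[C_1(4R+1)]}\le1/2$, and take $m$ and $T$ from lemma \ref{block}. Then choose a complex neighbourhood of $(\alpha_0,0,0)$ in which the exponential in (\ref{complex}) is at most $e^\ell$ and (\ref{real}) applies to the moduli of the rates. In this neighbourhood, the histories with $|\Gamma|=\ell$ contribute at most $2^{-\ell}\delta^{-a/(4R+1)}$ to $\sum_H|p_H(z)|$. The series
\begin{equation}
\sum_H(-1)^{n(H)}p_H(z),
\end{equation}
taken over histories of all lengths, therefore converges absolutely and uniformly, and defines a holomorphic function. By lemma \ref{identity} it equals $1-P_\infty$ for nonnegative rates. This proves theorem \ref{th2}.

\section{Conclusions}

We have constructed the supercritical expansion asked for in \cite{fdo07}, for creation by clusters of any size and without changing the model. Its coefficients follow from the finite recursion (\ref{rec}), and they determine $P_\infty$ in the whole active phase. The first positive singularity of the logarithmic derivative is exactly the critical point. By theorem \ref{th2}, $P_\infty$ is also analytic at $\gamma=0$ for each $0<\alpha<\alpha_c$. The ill-conditioning observed in the modified model thus does not reflect a singularity of the survival probability in that range.

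Some questions remain open. We have computed only three coefficients and give no new numerical value of $\alpha_c$. We have not shown that any particular sequence of Pad\'e approximants converges. Nor have we decided whether the power series (\ref{power}) has a positive radius of convergence. The denominators in (\ref{rec}) vanish at the points $\sigma=-q/r$, which accumulate at the origin, and this suggests that it does not. For numerical work, the convergent form (\ref{series}) may therefore be preferable.

Diffusion at a fixed rate requires a different expansion. Take $k=2$, $\gamma=0$ and $D>0$, and start from a pair. With probability bounded below, the first transition separates the two particles. Their distance then performs a symmetric random walk, and one of them is annihilated before they are adjacent again with probability asymptotic to $\sqrt{\alpha/D}$. Hence $1-P_\infty\ge c\sqrt\alpha$ for small $\alpha$, and no series of the form (\ref{power}) exists. It is natural to look instead for an expansion that contains half-integer powers of $\alpha$.

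\end{document}
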